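\documentclass{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bind}[1]{{\downarrow_{#1}}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\PSPACE}{\textsc{Pspace}}

\title{Nesting Depth of Iterated Bindings:\\
A Short Proof that the Hierarchy is Strict}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Regular expressions with binding query a graph database by storing data
  values in variables and comparing them with values met later on a path.
  Praveen and Srivathsan ranked these expressions by the number of
  alternations between binding and iteration, and showed that the resulting
  hierarchy of languages is strict. Their proof analyses the runs of two kinds
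  of generalized automata.

  We give a short proof that uses no automata. It examines one parse tree of
  one word, in which every data value occurs exactly twice, and applies the
  pigeonhole principle to the variables. The same proof separates the levels
  with a single letter and a single variable. Undecidability of membership in
  a level follows by a quotient argument. We also observe that query
  evaluation is \NP-complete at every fixed level $i\ge1$, which sharpens the
  known $\Sigma_i^p$ upper bound.
\end{abstract}

\section{Introduction}

An edge of a graph database usually has both a type and a data value, such as
an identifier or a price. Ordinary regular expressions can describe the types
along a path, but they cannot say that two edges carry the same value. Regular
expressions with binding (REWBs), due to Libkin, Tan and
Vrgo\v{c}~\cite{LTV13,LTV15}, add an operator for this purpose. It stores the
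current value in a variable, which can be tested throughout the scope of the
operator.

A binding under a Kleene star may be performed many times, and its scope may
contain further starred bindings. Praveen and Srivathsan~\cite{PS16} measured
this nesting by classes $F_0\subseteq E_1\subseteq F_1\subseteq
E_2\subseteq\cdots$. Their main theorem gives, for every $i\ge1$, an expression
$r_i\in F_i$ that is equivalent to no expression in $E_i$. Here we give a
simpler proof of that theorem.

\emph{Contributions:}
\begin{enumerate}
\item We prove the hierarchy theorem directly from the semantics
  (Theorem~\ref{thm:main}). The competing expression may have any number of
  free and bound variables, and arbitrary Boolean conditions. The witnesses
  need just one letter and one variable; in~\cite{PS16} it is remarked, without
  proof, that constantly many suffice.
\item We deduce that membership in a level is undecidable
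  (Theorem~\ref{thm:undec}), with no second inexpressibility argument.
\item We replace the oracle hierarchy used for query evaluation
  in~\cite{PS16} by a single \NP{} procedure (Theorem~\ref{thm:eval}). This
  answers the first open question listed there.
\end{enumerate}

The idea of the hierarchy proof is as follows. A word of $L(r_i)$ is a sequence
of nested brackets in which matching brackets have equal values. Give every pair
its own value. Some variable must hold that value at the closing bracket, and a
bound variable can have received it only at the opening bracket. If there are
$k$ variables, then two of any $k+1$ sibling pairs use the same one. The binding
of that variable is therefore under a star, and its scope contains everything
between the two brackets of a pair. Repeating this inside the scope gives $i$
alternations of star and binding.

\emph{Related work:} The closest work is~\cite{PS16}, and we know of no other
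proof of its hierarchy theorem. From it we take the expressions $r_i$, the use
of a nested witness word, and the replacement of an unremembered value by a
fresh one. Its authors in turn credit Eggan's work on star height~\cite{Egg63}.
Their proof translates $E_i$ and $F_i$ into two kinds of automata whose
transitions carry expressions. It then establishes a replacement lemma for
arbitrary contexts and valuations~\cite[Lemma~3.2]{PS16}. Each inductive step
counts states to find a long factor read by one transition, passes to a run of
the other kind of automaton, distinguishes two cases according to how this run
cuts the factor, and counts stored values.

The witness of~\cite{PS16} repeats the same inner word, with the same values, in
every block. Ours never reuses a value, so a value identifies the position at
which it was bound. This removes the automata, the count of states and the case
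distinction. The replacement of a value is done once, outside the induction.

Larsen~\cite{Lar98} proved a hierarchy theorem of a similar flavour for nested
backreferences over finite alphabets. Danieli~\cite{Dan26} uses nested data
languages and parsing trees to bound from below a different measure, the star
height of commutative images. For undecidability we use Greibach's
method~\cite{Gre68} and a variant of the encoding of Post's problem
in~\cite{NSV04,LTV13}. The shortening of paths in Section~\ref{sec:eval} is
already in~\cite[Lemma~B.2]{PS16}, where it is used for a space bound; we only
add its consequence for \NP.

\section{Preliminaries}

\subsection{Data Languages and Queries}

Fix an infinite set $\Dd$ of \emph{data values}. A \emph{data word} over a
finite alphabet $\Sigma$ is a finite sequence of pairs $\binom{a}{d}$ with
$a\in\Sigma$ and $d\in\Dd$. For a language $L$ and a data word $v$, put
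$v^{-1}L=\{w\mid vw\in L\}$. A \emph{valuation} $\nu$ is a partial map from
variables to $\Dd$. A \emph{condition} is a Boolean combination of tests $x^=$
and $x^{\ne}$. A value $d$ passes these tests under $\nu$ when $\nu(x)=d$ and
$\nu(x)\ne d$, respectively.

\begin{definition}[REWBs \cite{LTV13}]
  With $a$ a letter, $c$ a condition and $x$ a variable, REWBs are given by
  \[
    e ::= \varepsilon \mid a \mid a[c] \mid e+e \mid e\cdot e \mid e^*
          \mid a\bind{x}(e).
  \]
  We call $a\bind{x}(e)$ a \emph{binder} of $x$. An occurrence of $x$ outside
  all its binders is \emph{free}. Let $\nu$ be defined on the free variables.
  Then $L(a,\nu)$ consists of all $\binom ad$, and $L(a[c],\nu)$ of those for
  which $d$ satisfies $c$ under $\nu$. The symbols $\varepsilon,+,\cdot,{}^*$
  have their usual meaning, with $\nu$ passed unchanged to the operands, and
  \[
    L(a\bind{x}(e),\nu)=\bigcup_{d\in\Dd}\tbinom ad\cdot L(e,\nu[x\mapsto d]).
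  \]
  The language $L(e)$ is the union of $L(e,\nu)$ over all valuations $\nu$ of
  the free variables of $e$.
\end{definition}

A \emph{data graph} is a finite directed graph with edge labels in
$\Sigma\times\Dd$. As a query, an expression selects the pairs of vertices
joined by a path whose label is in its language. A data word can be laid out as
a path graph, so expressions with different languages are different queries.

\subsection{Parse Trees}

When considering a parse of $e$, we first rename bound variables so that each
has exactly one binder and none is also free. This changes neither the language
nor the arrangement of operators. Different occurrences of a sub-expression are
regarded as different.

A \emph{parse tree} records why a word is in $L(e,\nu)$. Each node is labelled
by a sub-expression, has a valuation, and \emph{covers} a factor of the word. A
sum has one child, a concatenation has two, and a star has one for each
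iteration. A leaf $a$ or $a[c]$ \emph{reads} the position it covers. A binder
reads the first position it covers, and its only child covers the rest under the
updated valuation. Thus each position is read by exactly one node, and a node
covers exactly the positions read in its subtree. We say that $x$ \emph{holds
$d$ at position $q$} if the node reading $q$ has a valuation that maps $x$ to
$d$. We use two properties.
\begin{itemize}
\item[(P1)] If a bound variable $x$ holds $d$ at $q$, then some node labelled
  by the binder of $x$ covers $q$ and reads an earlier position with value $d$.
  Indeed, valuations are inherited from the parent and change only at binders.
\item[(P2)] If two distinct nodes have the same label, their lowest common
  ancestor is a star. Indeed, neither is an ancestor of the other, only stars
  and concatenations branch, and the two operands of a concatenation are
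  disjoint parts of $e$.
\end{itemize}

\section{Iterated Bindings and Expressive Power}
\label{sec:hierarchy}

The levels of~\cite{PS16} are defined as follows, for $i\ge1$:
\begin{align*}
  F_0 &::= \varepsilon \mid a \mid a[c] \mid F_0+F_0 \mid F_0\cdot F_0
           \mid F_0^*\\
  E_i &::= F_{i-1} \mid E_i+E_i \mid E_i\cdot E_i \mid a\bind{x}(E_i)\\
  F_i &::= E_i \mid F_i+F_i \mid F_i\cdot F_i \mid F_i^*.
\end{align*}
We also put $E_0=\emptyset$. All these classes are closed under taking
sub-expressions. A star in an $E_j$ expression lies within one of its $F_{j-1}$
parts, and a binder in an $F_{j-1}$ expression lies within one of its $E_{j-1}$
parts. Hence, for $j\ge1$:
\begin{itemize}
\item[(P3)] A binder that occurs under a star in an $E_j$ expression belongs to
  $E_{j-1}$.
\end{itemize}

\begin{definition}[\cite{PS16}]
  Let $r_0=\varepsilon$ and
  $r_i=\bigl(a_i\bind{x_i}(r_{i-1}\,b_i[x_i^=])\bigr)^*$ for $i\ge1$.
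\end{definition}

Clearly $r_i\in F_i$, and in a word of $L(r_i)$ every data value occurs an even
number of times. In~\cite{PS16} the letters $a_j,b_j$ and the variables $x_j$
are all different. We allow any of them to coincide.

The first assertion below is~\cite[Theorem~3.3]{PS16}. It is the case
$v=\varepsilon$ of the second, which will give undecidability.

\begin{theorem}\label{thm:main}
  Let $i\ge1$. No expression in $E_i$ defines $L(r_i)$. More generally,
  $v^{-1}L(e)\ne L(r_i)$ for every $e\in E_i$ and every data word $v$.
\end{theorem}

\begin{proof}
  Suppose that $v^{-1}L(e)=L(r_i)$, where $e\in E_i$ has $k$ variables after
  renaming. A \emph{$0$-word} is empty, and a \emph{$j$-word} is a
  concatenation of $k+1$ \emph{blocks}, each of the form
  \[
    \tbinom{a_j}{d}\,u\,\tbinom{b_j}{d}
    \qquad\text{with $d\in\Dd$ and $u$ a $(j-1)$-word.}
  \]
  Build an $i$-word $w$ in which every block, at every depth, has its own value
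  $d$, not occurring in $v$. So this value occurs in $vw$ only at the two ends
  of its block. Since $w\in L(r_i)$, we can fix a valuation $\nu$ and a parse
  tree for $vw\in L(e,\nu)$.

  \smallskip\noindent
  \emph{Step 1: at the last position $q$ of any block, some variable holds the
  value $d$ of the block.}
  Otherwise, change the value at $q$ to a value $d'$ that occurs neither in
  $vw$ nor in the range of $\nu$. Tests before $q$ are unaffected. At $q$, no
  variable holds $d$ or $d'$. After $q$, a variable bound at $q$ now holds $d'$
  instead of $d$, but no later position carries either value. So every test
  keeps its outcome, and the new word $vw'$ is in $L(e)$. But $d'$ occurs just
  once in $w'$, so $w'\notin L(r_i)$, a contradiction.

  \smallskip\noindent
  \emph{Step 2: no node with label in $E_j$ covers one of the $j$-words from
  which $w$ is built.}
  We use induction on $j$; the case $j=0$ holds since $E_0=\emptyset$. Let
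  $j\ge1$ and suppose that $t$ is such a node. By Step~1, two of the $k+1$
  blocks of its $j$-word have their values held, at their last positions, by
  the same variable $x$. The two values differ, so $x$ is not free. By (P1),
  each of the two blocks is covered by a node labelled by the binder of $x$:
  this node reads the first position of the block, that being the only earlier
  position with the right value. The two nodes read different positions covered
  by $t$, so they are distinct and lie in the subtree of $t$. By (P2), the
  binder of $x$ occurs under a star in the label of $t$, and by (P3) it belongs
  to $E_{j-1}$. Yet each of the two nodes covers the $(j-1)$-word inside its
  block, contrary to the induction hypothesis.

  \smallskip
  The root has label $e\in E_i$ and covers the $i$-word $w$ itself. This
  contradicts Step~2.
\end{proof}

Since $F_{i-1}\subseteq E_i$, the class $F_i$ defines strictly more languages,
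and strictly more queries, than $F_{i-1}$.

We turn to deciding whether an expression can be moved down a level. The
starting point is the known undecidability of universality~\cite{NSV04,LTV13}.
We need it at the first level, so Appendix~\ref{app} includes a proof. Inside an
expression, a finite alphabet stands for the sum of its letters.

\begin{lemma}\label{lem:univ}
  Given a finite alphabet $\Gamma$ and an expression $e\in E_1$ over $\Gamma$
  without free variables, it is undecidable whether $L(e)=L(\Gamma^*)$.
\end{lemma}

\begin{theorem}[{\cite[Theorem~3.4]{PS16}}]\label{thm:undec}
  For each $i\ge0$, it is undecidable whether the language of a given $F_{i+1}$
  expression is definable in $F_i$.
\end{theorem}

\begin{proof}
  Take $e$ and $\Gamma$ as in Lemma~\ref{lem:univ}. Let $\Omega$ be the alphabet
  of $r_{i+1}$, let $\#$ be a new letter, and put
  \[
    \Delta \;=\; e\,\#\,\Omega^* \;+\; \Gamma^*\,\#\,r_{i+1}\;\in\; F_{i+1}.
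  \]
  If $L(e)=L(\Gamma^*)$, then $\Delta$ is equivalent to
  $\Gamma^*\#\,\Omega^*\in F_0$. Otherwise choose $u\in L(\Gamma^*)\setminus
  L(e)$ and put $v=u\binom{\#}{d}$ for any $d$. Then
  $v^{-1}L(\Delta)=L(r_{i+1})$. By Theorem~\ref{thm:main}, $L(\Delta)$ is not
  definable in $E_{i+1}$, which contains $F_i$.
\end{proof}

This proof applies whether or not the $F_i$ expression may have free variables.
The distinction matters. After renaming, a binder $a\bind{x}(h)$ that is under
no star is used at most once in a parse. It can therefore be replaced by
$a[x^=]\cdot h$, with $x$ free. Thus, if free variables are allowed, every
$E_{i+1}$ expression has an equivalent in $F_i$. The reduction in~\cite{PS16}
produces an $E_{i+1}$ expression, so it applies only to the version without free
variables.

\section{Complexity of Evaluation at a Fixed Level}
\label{sec:eval}

The evaluation problem takes a data graph, an expression $e$, a valuation $\nu$
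of its free variables and two vertices. It asks whether some path from the first
vertex to the second has its label in $L(e,\nu)$. For $E_i$ it is placed in
$\Sigma_i^p$ by~\cite[Theorem~4.2]{PS16}. That algorithm needs only positive
answers from its oracles, and these can be guessed and verified.

\begin{theorem}\label{thm:eval}
  For each fixed $i\ge1$, evaluation is \NP-complete for $E_i$ and for $F_i$.
\end{theorem}

\begin{proof}
  Let the graph have $n$ vertices and the expression have size $s$. We describe
  a nondeterministic recursive procedure. Its arguments are a sub-expression, a
  valuation and two vertices.

  For an $E_j$ expression, follow the grammar of $E_j$ downwards. Guess an
  operand at a sum and an intermediate vertex at a concatenation. At a binder,
  guess an outgoing edge with the required letter and update the valuation.
  This leaves at most $s$ calls on $F_{j-1}$ expressions.

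  An $F_j$ expression is an ordinary regular expression over its $E_j$ parts, or
  over its atoms if $j=0$. All these parts receive the same valuation. Convert
  the regular expression to a nondeterministic automaton with at most $s+1$
  states. A matching path gives a sequence of pairs (state, vertex), each step
  of which matches one part. The steps between two equal pairs can be deleted.
  So it suffices to guess at most $(s+1)n$ pairs and to check each step,
  recursively if $j\ge1$ and directly in the graph if $j=0$.

  There are at most $2i+1$ levels of recursion. Each call does polynomial work
  and makes at most $(s+1)n$ further calls. For fixed $i$, the total time is
  polynomial.

  Hardness for $E_1$ is known~\cite[Theorem~4.6]{PS16}, and can be seen as
  follows. Take one vertex with loops $\binom a0$, $\binom a1$ and $\binom b1$.
  A Boolean formula $\varphi$ in $m$ variables is satisfiable exactly when some
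  path matches
  $a\bind{x_1}(\cdots a\bind{x_m}(b[\varphi(x_1^=,\dots,x_m^=)])\cdots)$.
\end{proof}

\section{Summary and Open Problems}

When each data value occurs only twice, an expression for $L(r_i)$ must align
its bindings with the brackets of the word. Strictness of the hierarchy then
follows by counting variables. The table compares the arguments.
\begin{center}
\begin{tabular}{lll}
  \toprule
  Result & In \cite{PS16} & Here\\
  \midrule
  Strictness & runs of generalized automata & one parse tree\\
  Undecidability & further analysis of runs & quotient by a word\\
  Evaluation for $E_i$ & in $\Sigma_i^p$, by oracles & \NP-complete\\
  \bottomrule
\end{tabular}
\end{center}
We leave two questions untouched.
\begin{enumerate}
\item Our undecidability proof uses inequality tests. Is membership in a level
  decidable when conditions are positive combinations of equality tests?
\item With the size of the query as parameter, evaluation for $E_1$ is hard for
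  W[SAT] and belongs to W[P]~\cite{PS16}. What is its exact complexity?
\end{enumerate}

\appendix
\section{Details of Section~\ref{sec:hierarchy}: Universality}
\label{app}

This appendix is needed only for Theorem~\ref{thm:undec}.

\begin{proof}[Proof of Lemma~\ref{lem:univ}]
  Post's problem gives a finite nonempty family $(u_l,v_l)_{l\in I}$ of pairs of
  nonempty words over an alphabet $A$. It asks whether
  $u_{l_1}\cdots u_{l_n}=v_{l_1}\cdots v_{l_n}$ for some nonempty sequence of
  indices, and it is undecidable~\cite{Pos46}. Let $\Gamma$ be the disjoint
  union of $I$, $A$ and $\{\$\}$. Let $B$ range over the two sets $I\cup\{\$\}$
  and $A\cup\{\$\}$. For a data word $w$, write $w_B=s_0\cdots s_M$ for its
  subsequence of pairs with letter in $B$. Call $w$ \emph{good} if
  \begin{enumerate}
  \item[(1)] its letters form a word of
    $\$\,(\sum_l l\,u_l)^+\,\$\,(\sum_l l\,v_l)^+\,\$$;
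  \item[(2)] all occurrences of $\$$ carry the same value;
  \item[(3)] for both sets $B$, whenever $p+1<q<M$ and $s_p,s_q$ carry the same
    value, we have $s_{p+1}=s_{q+1}$.
  \end{enumerate}

  Suppose that $w$ is good. Fix $B$, and let $s_m$ be the second $\$$ of $w_B$,
  so that $m\ge2$. By (2), $s_0=s_m$. By (3) and induction, $s_p=s_{p+m}$ for
  all $p\le M-m$. There are exactly three occurrences of $\$$, the last being
  $s_M$, so $M=2m$ and the two halves of $w_B$ agree. One choice of $B$ shows
  that both halves of $w$ use the same index sequence. The other shows that
  this sequence is a solution.

  Conversely, write a solution in the form (1), and identify the natural numbers
  with distinct data values. Give each $\$$ the value $0$. In each half, give
  the value $t$ to the $t$-th letter from $I$ and to the $t$-th letter from $A$.
  Each $w_B$ is then periodic, with distinct values within a period, so $w$ is
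  good.

  It remains to define the words that are not good. Failure of (1) is described
  by an ordinary regular expression, and failure of (2) by
  $\Gamma^*\,\$\bind{x}(\Gamma^*\,\$[x^{\ne}])\,\Gamma^*$. Failure of (3) is
  described by the sum, over both sets $B$ and all $a,b,a',b'\in B$, of
  \[
    \Gamma^*\,a\bind{x}\bigl(C^*\,b\bind{y}(\Gamma^*\,a'[x^=]\,C^*\,\tau)\bigr)
    \,\Gamma^*.
  \]
  Here $C=\Gamma\setminus B$, and $\tau$ is $b'[y^{\ne}]$ if $b'=b$ and is $b'$
  otherwise. The sum $e$ of all these expressions is computable from the
  instance, belongs to $E_1$ and has no free variables. We have
  $L(e)=L(\Gamma^*)$ exactly when the instance has no solution.
\end{proof}

\end{document}
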